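\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Criterion for anomalous tunneling in a flowing spinor Bose-Einstein condensate and a sharp bound on the transmission at its breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-energy scattering matrix of the spin-wave in a polar spin-1 Bose-Einstein condensate flowing through a barrier of arbitrary shape. In the zero-temperature mean-field theory, we prove that the transmission becomes perfect unless a certain Sturm-Liouville operator has a zero mode, and we derive the line shape near such a mode. An energetically stable flow loses anomalous tunneling exactly when its stability is marginal. The zero-energy transmission probability is then smaller than $4M^{2/3}/(1+M^{2/3})^2$, where $M$ is the Mach number. This bound is optimal. For the Bogoliubov mode, it answers a question left open by Takahashi and Kato. When the spin-dependent interaction is weaker than the spin-independent one, every repulsive barrier is shown to have a subcritical current at which the spin-wave is partially reflected at zero energy, contrary to a conclusion drawn from numerical work. We also extend the proof of perfect transmission to the linear gapless modes of flowing condensates with any spin.
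\end{abstract}

\maketitle

\section{Introduction}

A long-wavelength phonon in a Bose-Einstein condensate (BEC) crosses a potential barrier with probability approaching one~\cite{Kovrizhin,Kagan}. For a condensate at rest, this anomalous tunneling is known for general barriers~\cite{Kato2008} and for spin-waves of the spin-1 BEC~\cite{WatabeKato}, and it has been traced to the zero-energy solutions generated by broken symmetries~\cite{TakahashiNitta}. Recently, Fujii, Kagamihara, and Hongo~\cite{Fujii} formulated it as a low-energy theorem for Nambu-Goldstone modes, using an effective action without background flow.

The situation with a superflow is less complete. For a $\delta$-function barrier, Danshita, Yokoshi, and Kurihara~\cite{Danshita} found that the transmission peak of the Bogoliubov mode narrows as the current grows, and disappears at the critical current. Takahashi and Kato~\cite{TakahashiKato} obtained the zero-energy amplitude $2q\eta/(q^2+\eta^2)$ in the critical state of a general symmetric barrier, where $q$ is the current and $\eta$ is a ratio of two integrals. They pointed out that they had no general proof of $\eta\ne\pm q$, which is needed to conclude that reflection occurs. The spin-wave of the polar phase was studied by Watabe, Kato, and Ohashi~\cite{WKO}, numerically for a Gaussian barrier and to first order in the current for a $\delta$-function barrier. They concluded that it is always perfectly transmitted at low energy, with the single exception of the critical state at $c=1$. Here $c$ is the ratio of the spin-dependent to the spin-independent coupling constant.

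In this paper, we solve the problem of Ref.~\cite{WKO} for barriers of arbitrary shape, for all $c>0$, and for all currents below the Landau velocity. We prove the conclusion of Ref.~\cite{WKO} for $c\ge1$, and show that it must be corrected for $c<1$, which is the range relevant to $^{23}$Na. In that range, perfect transmission fails at a {\it subcritical} current for every repulsive barrier. In the critical state it can fail at arbitrarily many values of $c$. We also find an optimal upper bound on the residual transmission of a marginally stable flow, which settles the question of Ref.~\cite{TakahashiKato}.

Section~\ref{SecII} recasts the spin-wave equation in a form that is regular at zero energy. Section~\ref{SecIII} presents the tunneling properties of the polar phase, and Sec.~\ref{SecIV} treats other spinor condensates. The longer derivations are given in the appendices.

\section{Mean-field theory for spin-waves in the current-carrying polar state}\label{SecII}

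We use the spin-1 mean-field theory~\cite{Ho,Ohmi} in the dimensionless units of Ref.~\cite{WKO}, in which $\hbar$, the mass, the density far from the barrier, and the speed of the Bogoliubov phonon are all unity. The barrier $V(x)$ is an integrable function plus finitely many $\delta$-functions. It need not be symmetric or positive. We call it {\it repulsive} when $V\ge0$ and $V\not\equiv0$.

The polar state is $(0,\Phi_0,0)$, with $\Phi_0=Ae^{i\theta}$, density $\rho=A^2$, and current $\rho\theta'=q$. The Gross-Pitaevskii (GP) equation reads
\begin{equation}
-\frac12A''+VA+W_q(A)=0,\qquad
W_q(A)=A^3-\Bigl(1+\frac{q^2}{2}\Bigr)A+\frac{q^2}{2A^3}.
\label{GP}
\end{equation}
By a {\it flow} we mean a positive solution with $A-1\in H^1(\mathbb R)$. We assume the Landau condition $0\le q<\min(1,\sqrt c)$. Then $\rho-1$ is integrable (Appendix~\ref{AppB}). The spin sound speed and the Mach number are denoted by
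\begin{equation}
v=\sqrt c,\qquad M=q/v<1 .
\end{equation}

A spin-wave of energy $E$ obeys~\cite{WKO}
\begin{equation}
E\begin{pmatrix}\phi_{+1}\\ \phi_{-1}^*\end{pmatrix}
=\begin{pmatrix}h+c\rho&c\Phi_0^2\\-c\Phi_0^{*2}&-h-c\rho\end{pmatrix}
\begin{pmatrix}\phi_{+1}\\ \phi_{-1}^*\end{pmatrix},
\label{SW}
\end{equation}
where $h=-\partial_x^2/2+V+\rho-1-q^2/2$. For $c=1$, Eq.~(\ref{SW}) is equivalent to the Bogoliubov equation, so that our results include the Bogoliubov mode.

We set $\phi_{+1}=\Phi_0(g+s)/2$ and $\phi_{-1}^*=\Phi_0^*(g-s)/2$. Since $h\Phi_0=0$, one has $\Phi_0^*h(\Phi_0y)=-(\rho y')'/2-iqy'$ for any function $y$. Equation~(\ref{SW}) thus becomes
\begin{equation}
E\rho g=-\frac12(\rho s')'-iqg',\qquad
E\rho s=-\frac12(\rho g')'-iqs'+2c\rho^2g .
\label{sg}
\end{equation}
We introduce $\sigma=Es$ and $f=qg-i\rho s'/2$, which play the roles of the spin chemical potential and the spin current. For $E\neq0$, Eq.~(\ref{sg}) is equivalent to
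\begin{equation}
\sigma'=\frac{2iE}{\rho}(f-qg),\qquad f'=iE\rho g,\qquad L_cg=\rho\sigma-\frac{2q}{\rho}f,
\label{system}
\end{equation}
where
\begin{equation}
L_c=-\frac12\partial_x\rho\,\partial_x+2c\rho^2-\frac{2q^2}{\rho}.
\label{L}
\end{equation}
An equivalent operator appears for $c=1$ in Ref.~\cite{TakahashiKato}.

The essential spectrum of $L_c$ starts at $2(c-q^2)>0$. An eigenvalue below this edge is simple, and its eigenfunction decays exponentially. We call an eigenfunction with eigenvalue zero a {\it zero mode}. Completing the square in $s'$, one finds that the energy form associated with Eq.~(\ref{sg}) is
\begin{equation}
\int dx\,\Bigl[g^*L_cg+\frac{2|f|^2}{\rho}\Bigr].
\label{energy}
\end{equation}
Hence the flow is energetically stable against spin fluctuations when $L_c\ge0$. We say that the stability is {\it marginal} when there is also a zero mode. At $q=0$, $L_c$ is strictly positive.

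The operator $L_1$ is the linearization of Eq.~(\ref{GP}), in the sense that $L_1=A[-\partial_x^2/2+V+W_q'(A)]A$. The branch of flows starting from the state at rest therefore continues in $q$ as long as $L_1>0$. The {\it critical current state} is the flow at which $L_1\ge0$ has a zero mode~\cite{TakahashiKato}. For a repulsive barrier, such a flow indeed carries the largest possible subsonic current (Appendix~\ref{AppB}).

To separate right- and left-moving waves, we define the two-component vectors $w$ and $e$ by
\begin{equation}
w_\pm=\frac{\sigma}{4v}\pm\frac f2,\qquad e_\pm=\rho\mp\frac M\rho .
\end{equation}
Then $f=w_+-w_-$, and Eq.~(\ref{system}) takes the form
\begin{equation}
\pm w_\pm'=\frac{iE}{2}\Bigl(\pm\frac{f}{v\rho}+e_\pm g\Bigr),\qquad L_cg=2v\,e\cdot w .
\label{wsystem}
\end{equation}
For real $E$, these equations conserve the flux
\begin{equation}
J=|w_+|^2-|w_-|^2+\frac{E}{4v}\rho\,{\rm Im}(g^*g').
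\label{flux}
\end{equation}
Far from the barrier there are two propagating waves, with momenta $k_\pm\simeq E/(q\pm v)$. We normalize them to $J=\pm1$, with a positive coefficient of $e^{ik_\pm x}$ in $w_\pm$. The unitary matrix $S(E)$ maps the incoming amplitudes of these two waves to the outgoing ones, so that $S=1$ without a barrier. For incidence from the left, the transmission and reflection amplitudes are $T=S_{++}$ and $R=S_{-+}$. The transmission probability is $\tau=|T|^2=1-|R|^2$, and it is the same for incidence from the right.

\section{Anomalous tunneling of spin-wave modes and its breakdown}\label{SecIII}

The low-energy behavior falls into three cases, which are derived in Appendix~\ref{AppA}. None of them requires stability of the flow.

(i) {\it $L_c$ has no zero mode.} Then $S=1+O(E)$, and
\begin{equation}
\tau=1-\frac{\Lambda^2}{c}E^2+o(E^2),\qquad
\Lambda=\int dx\,\Bigl[\frac1{2\rho}-c\,e_-L_c^{-1}e_+\Bigr],
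\label{perfect}
\end{equation}
where $L_c^{-1}e_+$ is the unique bounded solution $y$ of $L_cy=e_+$. This is anomalous tunneling. For $q=0$ and a slowly varying barrier, Eq.~(\ref{perfect}) reduces to the reflection formula of Ref.~\cite{Fujii}.

(ii) {\it $L_c$ has a zero mode $\psi$, and the integrals}
\begin{equation}
a=\int\rho\psi\,dx,\qquad b=\int\frac{\psi}{\rho}\,dx
\end{equation}
{\it do not both vanish.} We take $\psi$ real with $\int\psi^2dx=1$. Consider also nearby backgrounds $(\rho,q,c)$, the change of $\rho$ being small in both the supremum norm and the $L^1$ norm. For these, the zero eigenvalue moves to a value $\lambda$. As $E\to0$ and the background approaches the given one, at any relative rate, we have
\begin{equation}
T=\frac{T_0E+i\Gamma}{E+i\Gamma}+o(1),\qquad R=\frac{R_0E}{E+i\Gamma}+o(1),
\label{line}
\end{equation}
where
\begin{equation}
T_0=\frac{2Mab}{a^2+M^2b^2},\qquad
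R_0=\frac{M^2b^2-a^2}{a^2+M^2b^2},\qquad
\Gamma=\frac{\lambda}{v(a^2+M^2b^2)} .
\label{T0}
\end{equation}
Thus $\tau\simeq(\Gamma^2+T_0^2E^2)/(\Gamma^2+E^2)$. The anomalous tunneling peak has half-width $|\Gamma|$. At $\lambda=0$ it is absent, and $\tau\to T_0^2$. For $c=1$ and a symmetric barrier in the critical state, $T_0$ is the amplitude of Ref.~\cite{TakahashiKato}, with $\eta=a/b$. Equation~(\ref{line}) extends the Lorentzian peak found for the $\delta$-function barrier in Ref.~\cite{Danshita}.

(iii) {\it $L_c$ has a zero mode with $a=b=0$.} This happens, for example, for an odd zero mode of a symmetric flow. In this case only, we assume that $\rho-1$ decays exponentially. We define the localized functions $F(x)=\int_{-\infty}^x\rho\psi$, $G(x)=\int_{-\infty}^x\psi/\rho$, and $p=-2q(F/\rho+\rho G)$. The last is orthogonal to $\psi$, because $p\psi=-2q(FG)'$. Perfect transmission, $S\to1$, then survives whenever
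\begin{equation}
I\equiv\int dx\,\Bigl[\frac{2F^2}{\rho}+p\,L_c^{-1}p\Bigr]\ne0,
\label{dark}
\end{equation}
where the inverse is taken on the orthogonal complement of $\psi$. If $I$ also vanishes, the limit is decided by the order of the zero at $E=0$ of the function $D(E)$ constructed in Appendix~\ref{AppA}. An even order gives $S\to1$, and an odd order gives a limit with eigenvalues $1$ and $-1$.

We now turn to energetically stable flows. If $L_c>0$, case (i) applies. If the stability is marginal, $\psi$ is the ground state of $L_c$ and can be taken positive. Then $a,b>0$, and case (ii) applies. To see whether reflection actually occurs, we integrate $L_c\psi=0$ over the line. The derivative term drops out, leaving $c\int\rho^2\psi\,dx=q^2b$. In terms of averages with the probability density $\psi/(b\rho)$, we therefore have
\begin{equation}
\overline{\rho^3}=M^2,\qquad \eta\equiv\frac ab=\overline{\rho^2}.
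\label{sumrule}
\end{equation}
The density is not constant, since it tends to one while $\overline{\rho^3}<1$. Jensen's inequality then gives $0<\eta<M^{4/3}$. The amplitude $T_0=2(\eta/M)/[1+(\eta/M)^2]$ increases with $\eta/M$ on $(0,1)$. Consequently, every marginally stable flow satisfies
\begin{equation}
0<\lim_{E\to0}\tau<\frac{4M^{2/3}}{(1+M^{2/3})^2}<1 .
\label{bound}
\end{equation}
We conclude that {\it an energetically stable flow exhibits anomalous tunneling if and only if its stability is not marginal.} For a repulsive barrier one has $\rho\le1$ (Appendix~\ref{AppB}). Then $\overline{\rho^2}>\overline{\rho^3}$, and the lower bound improves to
\begin{equation}
\lim_{E\to0}\tau>\frac{4M^2}{(1+M^2)^2}.
\label{lower}
\end{equation}

As a check, consider the critical state of the $\delta$-function barrier with $c=1$. Here $\psi\propto|\rho'|/\rho$ and $\eta=\rho(0)$~\cite{TakahashiKato}. Equation~(\ref{sumrule}) gives $q^2=\eta(1+\eta)/2$, so that $\eta<q^{4/3}$ is the inequality between the geometric and arithmetic means of $\eta$ and $\eta^2$.

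Let us apply the criterion to the flows studied in Ref.~\cite{WKO}, which run from the state at rest to the critical current state and have $L_1\ge0$. We use
\begin{equation}
L_c=L_1+2(c-1)\rho^2 .
\label{compare}
\end{equation}

When $c>1$, Eq.~(\ref{compare}) gives $L_c>0$. The spin-wave is perfectly transmitted through any barrier at all these currents, including the critical one.

When $c=1$, the transmission is perfect below the critical current and partial in the critical state. In particular, $0<\eta<q^{4/3}<q$ excludes $\eta=\pm q$ for every barrier, symmetric or not. This is the point left open in Ref.~\cite{TakahashiKato}.

When $c<1$, $L_c$ reaches zero before $L_1$ does. We show in Appendix~\ref{AppB} that, for every repulsive barrier, the branch reaches a current $q_{\rm s}\in(0,\sqrt c)$ such that
\begin{equation}
L_c>0\quad(0\le q<q_{\rm s}),\qquad \min{\rm spec}\,L_c=0\quad(q=q_{\rm s}).
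\label{qs}
\end{equation}
At this point $L_1\ge2(1-c)\rho^2$, so that the branch continues and $q_{\rm s}$ is strictly subcritical. Equations~(\ref{bound}) and (\ref{lower}) hold there with $M=q_{\rm s}/\sqrt c$. Hence {\it the spin-wave is partially reflected in the zero-energy limit at a current below both the critical current and the Landau velocity}, while the Bogoliubov mode of the same flow is still perfectly transmitted. This applies to the Gaussian barrier of Ref.~\cite{WKO}. It also shows that, with a background flow, symmetry of the barrier under spin rotations does not by itself guarantee anomalous tunneling.

We note that such points are easily missed numerically. For a fixed flow and any $c_*>q^2$, the operator $L_{c_*}$ has finitely many nonpositive eigenvalues, and by Eq.~(\ref{compare}) they increase strictly with $c$. Thus only finitely many values $c\ge c_*$ fall outside case (i).

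Two questions remain: whether Eq.~(\ref{bound}) can be improved, and whether $c=1$ is the only exception in the critical state. Both are answered by a solvable family. For $q>0$, we use the condensate phase $\theta$ as the coordinate and prescribe
\begin{equation}
\rho^3=1-U\,{\rm sech}^2(\epsilon\theta),\qquad x=\frac1q\int_0^\theta\rho\,d\theta,
\label{family}
\end{equation}
with $0<U<1$ and $\epsilon>0$. Equation~(\ref{GP}) then defines a smooth, symmetric, exponentially decaying barrier,
\begin{equation}
V=\frac{A''}{2A}+(1-\rho)\Bigl[1-\frac{q^2(1+\rho)}{2\rho^2}\Bigr].
\label{Vfamily}
\end{equation}
Since $\rho\,\partial_x=q\,\partial_\theta$, the zero-mode equation becomes $\partial_\theta^2\psi=4(\rho^3/M^2-1)\psi$. This is the P\"oschl-Teller problem~\cite{PT}. A zero mode with $n$ nodes exists exactly when
\begin{equation}
U=U_n(M)\equiv1-M^2+\Bigl(n+\frac12\Bigr)\epsilon M\sqrt{1-M^2}+\frac{n(n+1)}4\epsilon^2M^2 .
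\label{Un}
\end{equation}
It is given by $\psi\propto{\rm sech}^\nu(\epsilon\theta)\,C_n^{\nu+1/2}(\tanh\epsilon\theta)$, where $\nu=2\sqrt{1-M^2}/(\epsilon M)$ and $C_n^{\nu+1/2}$ is a Gegenbauer polynomial.

Let $\epsilon\to0$ along Eq.~(\ref{Un}), with $n$ and $q$ fixed and $M\to M_0\in[q,1)$. In the variable $t=\sqrt\nu\,\epsilon\theta$, the suitably scaled zero mode tends to the Hermite function $H_n(t)e^{-t^2/2}$, and it is dominated by a polynomial times ${\rm sech}\,t$. For even $n$, the limit has a nonzero integral. At fixed $t$, the density tends to $M_0^{2/3}$. Therefore
\begin{equation}
\frac ab=\frac{\int\rho^2\psi\,d\theta}{\int\psi\,d\theta}\to M_0^{4/3},\qquad
T_0^2\to\frac{4M_0^{2/3}}{(1+M_0^{2/3})^2}\qquad(n\ {\rm even}).
\label{sharp}
\end{equation}
The barrier is repulsive for small $\epsilon$. Indeed, the bracket in Eq.~(\ref{Vfamily}) increases with $\rho$ and is positive at $\rho=q^{2/3}$, while $\min\rho\to M_0^{2/3}\ge q^{2/3}$ and $A''/A=O(\epsilon^2)(1-\rho)$. Taking $n=0$, we find that {\it the upper bound in Eq.~(\ref{bound}) is optimal for every $M\in(0,1)$ and every $c\le1$}, even among smooth repulsive barriers.

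Next, we fix $q$ and choose $U=U_0(q)$. Then $L_1$ has a nodeless zero mode, so that the flow is the critical current state of its barrier. By the implicit function theorem, $U_n(M)=U_0(q)$ has the solution $M=q+n\epsilon\sqrt{1-q^2}/2+O(\epsilon^2)$. This corresponds to the coupling ratio
\begin{equation}
c^{(n)}=1-n\epsilon\frac{\sqrt{1-q^2}}{q}+O(\epsilon^2).
\end{equation}
Given any finite set of even $n$, we can take $\epsilon$ so small that these values are distinct, satisfy the Landau condition, and have $T_0^2<1$ by Eq.~(\ref{sharp}). Thus {\it perfect transmission in the critical state of a repulsive barrier can fail at arbitrarily many values $c\ne1$}. We note that any critical state with $c<1$, including those of Ref.~\cite{WKO}, is energetically unstable by Eq.~(\ref{compare}). The last statement concerns the stationary scattering problem on such a background, and we do not address its time evolution.

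\section{Extension to other spinor condensates}\label{SecIV}

We consider $N$ components with a common mass, a common barrier, and a quartic contact interaction ${\cal U}(\Psi)$ invariant under the global phase. This includes the spin-$F$ BEC for any $F$. Let the unit spinor $\zeta$ minimize ${\cal U}$, with a positive minimum that we normalize to $1/2$. Then $\Phi_0\zeta$ is a stationary state for every flow of Eq.~(\ref{GP}). Writing $\Psi=\Phi_0(\zeta+\xi)$ and regarding $\xi$ as a vector in $\mathbb R^{2N}$, one obtains the linearized equation
\begin{equation}
\rho{\cal J}\partial_t\xi=-\frac12(\rho\xi')'-q{\cal J}\xi'+\rho^2K\xi .
\label{general}
\end{equation}
Here ${\cal J}$ represents multiplication by $i$, and $K\ge0$ is one half of the Hessian of ${\cal U}(\Psi)-|\Psi|^2$ at $\zeta$.

The kernel ${\cal N}$ of $K$ contains all Nambu-Goldstone and quasi-Nambu-Goldstone directions. We assume ${\cal JN}\perp{\cal N}$, which means that all gapless modes are of type I~\cite{TakahashiNitta}. This excludes no stable superflow. Otherwise, a long wave $\xi\propto e^{ikx}$ in the complexification of ${\cal N}$ would have an energy linear in $qk$, and hence negative for one sign of $k$.

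We put $\xi=(s+g)e^{-iEt}$, with $s$ and $g$ in the complexifications of ${\cal N}$ and ${\cal N}^\perp$. Let $C:{\cal N}^\perp\to{\cal N}$ and ${\cal J}_\perp:{\cal N}^\perp\to{\cal N}^\perp$ be the blocks of ${\cal J}$. Then ${\cal J}s=-C^{\rm T}s$ and $CC^{\rm T}=1$. With $\sigma=iEs$ and $f=\rho s'/2+qCg$, Eq.~(\ref{general}) becomes
\begin{equation}
\sigma'=\frac{2iE}{\rho}(f-qCg),\qquad f'=iE\rho Cg,\qquad
({\cal L}+iE\rho{\cal J}_\perp)g=C^{\rm T}\Bigl(\rho\sigma-\frac{2q}{\rho}f\Bigr),
\label{gsystem}
\end{equation}
where
\begin{equation}
{\cal L}=-\frac12\partial_x\rho\,\partial_x-q{\cal J}_\perp\partial_x+\rho^2K-\frac{2q^2}{\rho}C^{\rm T}C .
\end{equation}
The energy form is Eq.~(\ref{energy}) with $L_c$ replaced by ${\cal L}$. The Landau condition is now the strict positivity of ${\cal L}$ for $\rho\equiv1$. Under this condition, if ${\cal L}$ has no zero mode, the scattering matrix of all gapless modes satisfies
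\begin{equation}
S(E)=1+O(E),
\label{gresult}
\end{equation}
as shown in Appendix~\ref{AppC}. Both the reflection probabilities and the probabilities of conversion between different modes are thus $O(E^2)$. In particular, Eq.~(\ref{gresult}) holds for every strictly stable flow, ${\cal L}>0$.

\section{Summary}

We have obtained the zero-energy limit of spin-wave scattering in the current-carrying polar phase, for barriers of arbitrary shape. Perfect transmission can fail only at a zero mode of $L_c$. For an energetically stable flow it fails precisely at marginal stability, where the transmission probability obeys the optimal bound in Eq.~(\ref{bound}). The same bound proves that the Bogoliubov mode is partially reflected in the critical current state of any barrier.

For $c\ge1$, these results establish the behavior reported in Ref.~\cite{WKO}. For $c<1$, the anomalous tunneling peak already collapses at a subcritical current, with the line shape in Eq.~(\ref{line}), and the critical state may have further exceptional values of $c$. For condensates of any spin, strict energetic stability of the flow guarantees the perfect transmission of all linear gapless modes.

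\appendix

\section{Derivation of Eqs.~(\ref{perfect}), (\ref{line}), and (\ref{dark})}\label{AppA}

We use a Lippmann-Schwinger equation, and remove the zero mode by a rank-one term in the spirit of Feshbach's method~\cite{Feshbach}. We fix a reference background. ``The limit'' means that real $E\to0$ and that the background tends to the reference one, as in case (ii). We write $\langle y_1,y_2\rangle=\int y_1^*y_2\,dx$.

With $Y=(w_+,w_-,g,\rho g')^{\rm T}$, Eq.~(\ref{wsystem}) reads
\begin{equation}
Y'=[B_0(\rho)+iEB_1(\rho)]Y .
\end{equation}
The matrices $B_0$ and $B_1$ are real and smooth in $(\rho,q,c)$, and {\it the first two rows of $B_0$ vanish}. Let $B(E)=B_0(1)+iEB_1(1)$. The eigenvalues of $B(0)$ are $\pm2\sqrt{c-q^2}$ and a semisimple double zero. On the kernel, one has $g=v\,e\cdot w/(c-q^2)$. Substitution into the first of Eqs.~(\ref{wsystem}) gives $w_\pm'=iEw_\pm/(q\pm v)$.

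Consider the two-dimensional invariant subspace of $B(E)$ that continues this kernel. The restriction of $B(E)/E$ to it is analytic, and has the distinct eigenvalues $i/(q\pm v)$ at $E=0$. Hence all four spectral projectors of $B(E)$ are analytic near $E=0$ and smooth in $(q,c)$. We denote the propagating ones by $P_\pm=r_\pm\ell_\pm$, where $r_\pm$ are the flux-normalized right eigenvectors and $\ell_\pm$ are the left eigenvectors. At $E=0$, $\ell_\pm Y=w_\pm$. The projectors for the eigenvalues with negative and positive real part are denoted by $P_{\rm d}$ and $P_{\rm g}$. The outgoing Green's function is
\begin{equation}
{\cal G}(x)=\begin{cases}e^{B(E)x}(P_++P_{\rm d})&(x>0),\\-e^{B(E)x}(P_-+P_{\rm g})&(x<0).\end{cases}
\end{equation}

We first solve an auxiliary problem, in which the last of Eqs.~(\ref{wsystem}) is replaced by
\begin{equation}
L_cg+\chi\langle\chi,g\rangle=2v\,e\cdot w+z\chi,
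\label{aux}
\end{equation}
with a given number $z$. In case (i) we take $\chi=0$. Otherwise $\chi=\psi$ is the normalized eigenfunction with eigenvalue $\lambda$. It depends continuously on the background in $L^2$, and also in $L^1$ because its exponential decay is uniform. In either case, the operator on the left of Eq.~(\ref{aux}) has no zero mode.

The bounded solutions with incoming amplitudes $u=(u_+,u_-)$ are the solutions of
\begin{align}
Y&=\sum_\pm u_\pm r_\pm e^{ik_\pm x}+{\cal G}*Q,
\label{LS}\\
Q&=[B_0(\rho)+iEB_1(\rho)-B(E)]Y+2(\langle\chi,g\rangle-z)\chi\,(0,0,0,1)^{\rm T}.
\end{align}
Their outgoing amplitudes are
\begin{equation}
u^{\rm out}_\pm=u_\pm\pm\int e^{-ik_\pm x}\ell_\pm Q\,dx .
\label{out}
\end{equation}
Because the first two rows of $B_0$ vanish,
\begin{equation}
|P_\pm Q(x)|\le{\rm const}\times|E|\,\bigl(|\rho(x)-1|+|\chi(x)|\bigr)\bigl(\|Y\|_\infty+|z|\bigr).
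\label{key}
\end{equation}

Let ${\cal K}(E)Y$ be the part of ${\cal G}*Q$ that is linear in $Y$, regarded as an operator on bounded continuous functions. Its propagating part is $O(E)$ by Eq.~(\ref{key}). The remaining part has an exponentially decaying kernel that is smooth in $E$. Thus $\|{\cal K}(E)-{\cal K}(0)\|=O(E)$, uniformly near the reference background.

The operator ${\cal K}(0)$ depends continuously on the background. It is compact, since it maps the unit ball to equicontinuous functions that tend to zero uniformly at infinity. If $Y={\cal K}(0)Y$, then $Y$ is a square-integrable solution of the auxiliary problem with $E=z=0$. Its component $w$ is constant and hence zero, and Eq.~(\ref{aux}) gives $g=0$. By the Fredholm alternative, $1-{\cal K}(0)$ is invertible. Therefore Eq.~(\ref{LS}) has a unique, uniformly bounded solution for small $E$ and nearby backgrounds. By Eqs.~(\ref{out}) and (\ref{key}),
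\begin{equation}
u^{\rm out}=\tilde Su+z\gamma,\qquad \tilde S=1+O(E),\qquad\gamma=O(E).
\label{Stilde}
\end{equation}

We next compute the first-order terms. The operator ${\cal K}(0)$ turns bounded pointwise convergence into uniform convergence. Hence $[1-{\cal K}(0)]^{-1}=1+[1-{\cal K}(0)]^{-1}{\cal K}(0)$ preserves bounded pointwise convergence. In the limit, $Y$ thus tends boundedly and pointwise to the zero-energy solution $Y_0$. This solution has $w=u$ and takes the same value at $x=\pm\infty$. We denote its component $g$ by $g_0$.

Let a dot denote $\partial_E$ at $E=0$. Differentiating $\ell_\pm B=ik_\pm\ell_\pm$ gives $\dot\ell_\pm B_0(1)+i\ell_\pm B_1(1)=i\ell_\pm/(q\pm v)$. Since $Q\to Y_0'-B_0(1)Y_0$, we obtain
\begin{align}
\frac{\ell_\pm Q}{E}&\to\dot\ell_\pm[Y_0'-B_0(1)Y_0]+i\ell_\pm[B_1(\rho)-B_1(1)]Y_0\nonumber\\
&=\dot\ell_\pm Y_0'+i\ell_\pm B_1(\rho)Y_0-\frac{iu_\pm}{q\pm v}.
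\end{align}
The first term integrates to zero. Equation~(\ref{key}) allows us to take the limit inside the integral in Eq.~(\ref{out}), with the result
\begin{equation}
\frac{u^{\rm out}_\pm-u_\pm}{iE}\to\int dx\,\Bigl[\pm\frac{u_+-u_-}{2v\rho}+\frac{e_\pm g_0}{2}-\frac{u_\pm}{v\pm q}\Bigr].
\label{first}
\end{equation}
In case (i), the auxiliary problem is the original one. For $u=(1,0)$ we have $g_0=2vL_c^{-1}e_+$, so that $R=-iE\Lambda/v+o(E)$. This proves Eq.~(\ref{perfect}).

Now suppose that there is a zero mode. By linearity we can write
\begin{equation}
\langle\psi,g\rangle=\beta(u)+z[1-D(E)],
\end{equation}
which defines the linear form $\beta$ and the function $D$. The auxiliary solution solves the original problem exactly when $z=\langle\psi,g\rangle$, that is, when $Dz=\beta(u)$.

For the auxiliary problem, differentiation of Eq.~(\ref{flux}) gives $J'=-(E/2v)\,{\rm Im}[g^*\psi(z-\langle\psi,g\rangle)]$. Integrating, we find for all $u$ and $z$
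\begin{equation}
|\tilde Su+z\gamma|^2-|u|^2=\frac{E}{2v}{\rm Im}\bigl[z^*\beta(u)-|z|^2D\bigr].
\end{equation}
Comparison of the terms quadratic and linear in $z$ yields
\begin{equation}
{\rm Im}\,D=-\frac{2v}{E}|\gamma|^2,\qquad \beta(u)=\frac{4iv}{E}\gamma^\dagger\tilde Su .
\label{optical}
\end{equation}
If $\gamma=0$, then $\beta=0$ and $S=\tilde S$. Otherwise $D\ne0$, and $z=\beta(u)/D$ leads to the exact formula
\begin{equation}
S=\Bigl[1+\Bigl(\frac{D^*}{D}-1\Bigr)\frac{\gamma\gamma^\dagger}{|\gamma|^2}\Bigr]\tilde S .
\label{exact}
\end{equation}

To evaluate $\gamma$ and $D$, we set $u=0$ and $z=1$. At $E=0$ the solution is $w=0$, $g=\psi/(1+\lambda)$. Hence $D(0)=\lambda/(1+\lambda)$, and Eq.~(\ref{first}) gives
\begin{equation}
\frac{\gamma}{iE}\to\frac\alpha2,\qquad\alpha=(a-Mb,\ a+Mb)^{\rm T}.
\label{gamma}
\end{equation}
Subtract Eq.~(\ref{LS}) at zero energy from that at energy $E$, and divide by $E$. The estimates above show that $[1-{\cal K}(0)][Y(E)-Y(0)]/E$ converges boundedly and pointwise. The same is then true of $[Y(E)-Y(0)]/E$. Therefore $[D(E)-D(0)]/E$ has a limit, independent of the sign of $E$. Complex conjugation maps the problem at $E$ to that at $-E$, so that $D(-E)=D(E)^*$ and this limit is purely imaginary. Its value follows from Eqs.~(\ref{optical}) and (\ref{gamma}). Using $|\alpha|^2=2(a^2+M^2b^2)$, we obtain
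\begin{equation}
D=\frac{\lambda}{1+\lambda}-iv(a^2+M^2b^2)E+o(E).
\end{equation}
In case (ii), Eq.~(\ref{exact}) now becomes
\begin{equation}
S=1-\frac{2E}{E+i\Gamma}\,\frac{\alpha\alpha^{\rm T}}{|\alpha|^2}+o(1),
\end{equation}
whose first column gives Eqs.~(\ref{line}) and (\ref{T0}).

In case (iii), we keep the background fixed. Since $\rho-1$ and $\psi$ decay exponentially, Eq.~(\ref{LS}) can be solved in the norm $\sup_xe^{-\delta|x|}|Y|$ with a small $\delta>0$. In this norm all its terms are analytic for small complex $E$, and $1-{\cal K}(0)$ is invertible as before. Thus $D$ and $\gamma$ are analytic.

If $\gamma\equiv0$, which includes the possibility $D\equiv0$, then $S=\tilde S\to1$. Otherwise $\gamma\gamma^\dagger/|\gamma|^2$ tends to the projector $P$ on the leading Taylor coefficient of $\gamma$. If $D$ has a zero of order $m$, the relation $D(-E)=D(E)^*$ implies $D^*/D\to(-1)^m$. Equation~(\ref{exact}) gives $S\to1$ for even $m$, and $S\to1-2P$ for odd $m$.

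It remains to show that $m=2$ when $I\ne0$. For $u=0$ and $z=1$, Eq.~(\ref{aux}) reads $L_cg=\rho\sigma-2qf/\rho+D\psi$. We multiply by $\psi$, integrate by parts, and use the first two of Eqs.~(\ref{system}):
\begin{align}
D&=\int(F\sigma'-2qGf')\,dx=iE\int\Bigl[\frac{2Ff}{\rho}+pg\Bigr]dx\nonumber\\
&=iE\int\Bigl[\frac{2Ff}{\rho}+(L_c^{-1}p)\Bigl(\rho\sigma-\frac{2qf}{\rho}\Bigr)\Bigr]dx .
\end{align}
The functions $f/(iE)$ and $\sigma/(iE)$ converge boundedly. By Eq.~(\ref{system}), their limits have derivatives $\rho\psi$ and $-2q\psi/\rho$. By Eq.~(\ref{LS}), the limits vanish at $x=-\infty$, because $u=0$ and $\gamma/E\to0$. They are therefore $F$ and $-2qG$. Hence $D=-IE^2+O(E^3)$, which proves the condition in Eq.~(\ref{dark}).

\section{Properties of the flow and derivation of Eq.~(\ref{qs})}\label{AppB}

Equation~(\ref{GP}) can be written as
\begin{equation}
\Bigl[-\frac12\partial_x^2+2(1-q^2)\Bigr](A-1)=-VA+O\bigl((A-1)^2\bigr).
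\end{equation}
The right side is a finite measure, and the Green's function of the left side is integrable. Hence $\rho-1\in L^1$. The same formula shows that a branch of flows that is continuous in $H^1$ is continuous in $L^1$, so that Eq.~(\ref{line}) applies along it.

From here on, $V$ is repulsive. We use Theorem~1.1 of Ref.~\cite{Arcoya}, which holds for any finite positive measure $V$. In our units, it states that every flow with $0<q<1$ satisfies
\begin{equation}
q^2\le\rho(x)\le1 .
\label{apriori}
\end{equation}

Let $c<1$. At $q=0$ we start from the ground state, namely the positive minimizer of $\int[A'^2/2+VA^2+(A^2-1)^2/2]\,dx$. There $L_c>0$. Whenever $L_c\ge0$, the operator $L_1\ge2(1-c)\rho^2$ is invertible, and the implicit function theorem in $H^1$ continues the flow smoothly in $q$. Let $[0,q_{\rm s})$ be the maximal interval on which this branch exists and $L_c$ is strictly positive. The position of the essential spectrum implies $q_{\rm s}\le\sqrt c$.

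Differentiating Eq.~(\ref{GP}), we find that $y=\partial_q\ln A$ obeys $L_1y=q(\rho-1/\rho)$. It follows that $2(1-c)\|\rho y\|_2^2\le q\|\rho y\|_2\,\|(1-\rho^2)/\rho^2\|_2$. With Eq.~(\ref{apriori}) and $\partial_q\rho=2\rho y$, this gives
\begin{equation}
\|\partial_q\rho\|_2\le\frac{2}{(1-c)q^3}\|1-\rho\|_2 .
\end{equation}
By Gronwall's inequality on $[q_{\rm s}/2,q_{\rm s})$, $A-1$ converges in $L^2$ as $q\to q_{\rm s}$. Equation~(\ref{GP}) bounds $A''$ in $H^{-1}$, so that $A-1$ is bounded in $H^1$ and converges uniformly. Using Eq.~(\ref{GP}) once more, we obtain convergence in $H^1$. The limit is a flow with $L_c\ge0$.

If $q_{\rm s}=\sqrt c$, the potential term of $L_c$ would be $2c(\rho^3-1)/\rho$. This is nonpositive, and it is not identically zero because $V\not\equiv0$. A sufficiently wide and flat trial function would then have negative energy, contradicting $L_c\ge0$. Thus $q_{\rm s}<\sqrt c$. If $L_c$ were strictly positive at $q_{\rm s}$, the interval could be enlarged. Hence the bottom of its spectrum is zero. It lies below the essential spectrum and is therefore an eigenvalue. This proves Eq.~(\ref{qs}).

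Finally, we verify by a standard convexity argument (see, e.g., Ref.~\cite{CR}) that a flow $A$ for which $L_1$ has a positive zero mode $\psi$ carries the maximal current. Let $\tilde A$ be a flow with current $\tilde q\in[q,1)$. Since $\tilde A\le1$, we have $W_{\tilde q}(\tilde A)\ge W_q(\tilde A)$. Subtracting the two GP equations and integrating against $A\psi$ gives
\begin{equation}
\int A\psi\,\bigl[W_q(\tilde A)-W_q(A)-W_q'(A)(\tilde A-A)\bigr]dx\le0 .
\end{equation}
The function $W_q$ is strictly convex for positive arguments. Hence $\tilde A=A$, and then $\tilde q=q$.

\section{Derivation of Eq.~(\ref{gresult})}\label{AppC}

Let $n=\dim{\cal N}$ and $Y=(\sigma,f,g,\rho g')$. Equation~(\ref{gsystem}) again has the form $Y'=[B_0(\rho)+iEB_1(\rho)]Y$, and the first $2n$ rows of $B_0$ vanish. By the Landau condition, the uniform equation ${\cal L}g=0$ has no plane-wave solution. Thus $B(0)$ has a semisimple zero eigenvalue of multiplicity $2n$, and all its other eigenvalues have nonzero real parts. These define $P_{\rm d}$ and $P_{\rm g}$.

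On the kernel of $B(0)$, one has $Cg=X(\sigma-2qf)$, where $X=C(K-2q^2C^{\rm T}C)^{-1}C^{\rm T}>0$. The restriction of $B(E)/(iE)$ to the invariant subspace continuing this kernel therefore tends to $\Sigma{\cal H}$. Here $\Sigma$ exchanges $\sigma$ and $f$, and ${\cal H}$ is the matrix of the positive definite form
\begin{equation}
(\sigma-2qf)^\dagger X(\sigma-2qf)+2|f|^2 .
\end{equation}
The matrix $\Sigma{\cal H}$ is similar to ${\cal H}^{1/2}\Sigma{\cal H}^{1/2}$, and has $n$ positive and $n$ negative eigenvalues. The form ${\rm Re}(\sigma^\dagger f)$ is positive definite on the first spectral subspace and negative definite on the second. The two groups of eigenvalues are separated, so that their projectors $P_\pm$ are analytic in $E$ even when some sound speeds coincide.

For real $E$, Eq.~(\ref{gsystem}) conserves the flux
\begin{equation}
{\rm Re}(\sigma^\dagger f)+\frac E2\,{\rm Im}\bigl(\rho g^\dagger g'+qg^\dagger{\cal J}_\perp g\bigr).
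\end{equation}
For small $E$, this remains uniformly definite on the range of each $P_\pm$. Consequently $e^{B(E)x}P_\pm$ is bounded uniformly in $x$ and $E$. At $E=0$, $P_\pm$ annihilate every vector with $\sigma=f=0$, so that Eq.~(\ref{key}) holds with $\chi=0$ and $z=0$.

As in Appendix~\ref{AppA}, it follows that ${\cal K}(0)$ is compact and $\|{\cal K}(E)-{\cal K}(0)\|=O(E)$. A solution of $Y={\cal K}(0)Y$ has $\sigma=f=0$ and ${\cal L}g=0$, and vanishes when there is no zero mode. The scattering solution is then uniformly bounded. The outgoing and incoming amplitudes differ by $\pm\int e^{-B(E)x}P_\pm Q\,dx=O(E)$, which proves Eq.~(\ref{gresult}).

\end{document}
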